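\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Var}{\mathrm{Var}}

\title[Sharp Sparse Uniformity Testing]{Sharp Sparse Uniformity Testing at Every Sparsity and Signal Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how many samples are needed to decide whether a distribution on $d$ symbols is uniform, or instead differs from uniform on at most $s$ symbols and by at least $\varepsilon$ in $L_1$. We determine this number up to universal constants for all $(d,s,\varepsilon)$, and we give its sharp asymptotics in every regime. For dense alternatives we compute the limiting minimax risk. For sparse alternatives we find a sharp threshold, attained by a Higher Criticism test that uses neither $s$ nor $\varepsilon$. This removes the condition $n\gg d\log^3d$ from a theorem of Bhattacharya and Mukherjee. It also uncovers a new boundary at $n\asymp d\log d$: the harmonic mean of the largest undetectable upward and downward perturbations. As $\varepsilon$ approaches its largest possible value, the problem is governed by multiple collisions, and it can be solved with far fewer samples than the previously stated impossibility thresholds suggest.
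\end{abstract}

\maketitle

\section{Introduction}

Uniformity testing is a basic goodness-of-fit problem for discrete data. One observes $n$ independent draws from a distribution $\bm p$ on $[d]=\{1,\dots,d\}$ and has to decide whether $\bm p$ is the uniform distribution $U([d])$ or is $\varepsilon$-far from it. Paninski \cite{paninski} identified the sample complexity $\sqrt d/\varepsilon^2$. Later work treated small error probabilities \cite{dgpp} and sharp constants \cite{gp,kipnis1,kipnis2}.

Bhattacharya and Mukherjee \cite{bm} introduced the sparse version, in which only a few probabilities may change. For an integer $2\le s\le d$, it reads
\begin{equation}\label{eq:H}
H_0:\ \bm p=U([d])\qquad\text{versus}\qquad H_1:\ \|\bm p-U([d])\|_0\le s,\quad \|\bm p-U([d])\|_1\ge\varepsilon .
\end{equation}
The alternative is non-empty exactly when $\varepsilon\le\varepsilon_{\max}:=2(s-1)/d$, and we always assume $0<\varepsilon\le\varepsilon_{\max}$. The risk of a (possibly randomized) test is its Type I error plus its largest Type II error. We write $\cR=\cR_{n,d}(s,\varepsilon)$ for the minimax risk. In \cite{bm} exactly $s$ coordinates change. Our lower bounds use only such distributions, so all our results hold under both conventions.

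For $s=d^{1-\alpha}$, the results of \cite{bm} are as follows. If $\alpha\le\frac12$ and $n\gtrsim d^{1/2+\alpha}$, the critical $\varepsilon$ has order $(s/(n\sqrt d))^{1/2}$. If $\frac12<\alpha<1$ and $n\gg d\log^3d$, it is asymptotic to
\begin{equation}\label{eq:BM}
s\sqrt{\frac{2C(\alpha)\log d}{nd}},\qquad C(\alpha)=\begin{cases}\alpha-\frac12,&\alpha<\frac34,\\ (1-\sqrt{1-\alpha})^2,&\alpha\ge\frac34.\end{cases}
\end{equation}
Testing is stated to be impossible, for every $\varepsilon$, when $n\ll d^{1/2+\alpha}$ in the first case and when $n\ll d\log d$ in the second. This leaves open the constant in the dense case, the constant for $d\log d\lesssim n\lesssim d\log^3d$, and sparsities that are not powers of $d$.

We settle these questions with no restriction on $s$ or $\varepsilon$. Put $\theta=d\varepsilon/s\in(0,2)$.
\begin{enumerate}
\item Theorem \ref{thm:rate} is a non-asymptotic formula for the sample complexity, valid for all $(d,s,\varepsilon)$.
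\item In the \emph{dense regime}, $s\gtrsim\sqrt d$ and $\limsup\theta<2$, Theorem \ref{thm:dense} gives $\cR$ up to $o(1)$.
\item In the \emph{sparse regime}, $s\ll\sqrt d$ and $\limsup\theta<2$, Theorem \ref{thm:sparse} gives a sharp threshold and an adaptive test that attains it.
\item In the \emph{saturated regime}, $\theta\to2$, Theorem \ref{thm:sat} gives either a sharp threshold or the value of $\cR$ up to $o(1)$. In this regime the impossibility statement of \cite{bm} needs a correction (Remark \ref{rem:endpoint}).
\end{enumerate}
Every sequence of parameters has a subsequence in one of these three regimes.

Section \ref{sec:results} states the results and compares them with earlier work. Section \ref{sec:outline} sets up the tools, and Section \ref{sec:proofs} proves the theorems. Three auxiliary statements are proved in Appendix \ref{app}.

\section{Main Results}\label{sec:results}

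\subsection{Notation}
Limits are taken as $d\to\infty$, with $n,s,\varepsilon$ arbitrary functions of $d$. The symbols $\lesssim$, $\asymp$, $\ll$ mean $O(\cdot)$, the same order, and $o(\cdot)$. We write $\bar\Phi$ for the standard normal upper tail. Set
\[
\lambda=\frac nd,\quad m=\frac{d\varepsilon}2,\quad \bar k=s-\lceil m\rceil,\quad k=\min\{\lfloor s/2\rfloor,\bar k\},\quad a=\frac mk,\quad b=\frac m{s-k}.
\]
We identify $\bm p$ with $\bm x=d\bm p-\bm 1$, whose entries are at least $-1$ and sum to zero. An \emph{alternative} is such a vector with at most $s$ non-zero entries, whose positive entries sum to at least $m$. It has at least $\lceil m\rceil$ negative entries, hence at most $\bar k$ positive ones.

For $1\le\ell\le\bar k$, let $\bm x^{(\ell)}$ be the alternative with $\ell$ entries equal to $m/\ell$ and $s-\ell$ entries equal to $-m/(s-\ell)$. Put $\bm x^*=\bm x^{(k)}$; its non-zero values are $a$ and $-b$, and $b\le\min\{a,1\}$. If $\limsup\theta<2$, then $k\asymp s$ and $a\asymp b\asymp\theta$. If $\theta\to2$, then $k=\bar k$ and $a\to\infty$.

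\subsection{Statements of the Results}
Define
\begin{equation}\label{eq:nstar}
n^*=d\min_{r\ge2}\lambda_r,\qquad \lambda_r=r\max\Big\{\frac{1}{a\,k^{1/r}},\ \frac1{a^2}\Big(\frac d{k^2}\Big)^{1/r}\Big\},
\end{equation}
where $r$ runs over the integers.

\begin{thm}[Sample complexity]\label{thm:rate}
For each $\gamma\in(0,1)$ there are $c,C>0$, depending only on $\gamma$, such that for all $d,s,\varepsilon$ we have $\cR\le\gamma$ if $n\ge Cn^*$, and $\cR\ge1-\gamma$ if $n\le cn^*$.
\end{thm}

The index $r$ is the order of the collisions used for detection. The first term in $\lambda_r$ ensures that the raised symbols produce $r$-fold collisions. The second ensures that these stand out from the null fluctuations. Evaluating the minimum gives
\begin{equation}\label{eq:special}
n^*\asymp\frac{s^2}{d\varepsilon^2}\log\Big(1+\frac{\sqrt d}s\Big)\quad\text{if }\limsup\theta<2,\qquad\quad n^*\asymp\frac{d\log d}{s\log s}\quad\text{if }\varepsilon=\varepsilon_{\max}.
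\end{equation}

\begin{thm}[Dense regime]\label{thm:dense}
Suppose $s\gtrsim\sqrt d$ and $\limsup\theta<2$.
\begin{enumerate}
\item If $\varepsilon\to0$, then $\cR=2\bar\Phi(u/2)+o(1)$, where
\[
u^2=\frac1d\Big\{k^2e^{\lambda a^2}+2k(s-k)e^{-\lambda ab}+(s-k)^2e^{\lambda b^2}-s^2\Big\}.
\]
\item If $\liminf\varepsilon>0$, then $\cR=1-\TV\big(\Pois(\frac{n^2}{2d}),\Pois(\frac{n^2}{2d}(1+\frac{sab}d))\big)+o(1)$.
\end{enumerate}
\end{thm}

For $s\gg\sqrt d$, one may replace $u$ by $n\varepsilon^2\sqrt d/(\sqrt2\,s)$ when $\theta\le1$, and by this quantity divided by $\theta(2-\theta)$ when $\theta\ge1$. For $s\asymp\sqrt d$ and $\theta\le1$, one may take $u^2=\frac{s^2}d(\cosh(\lambda\theta^2)-1)$.

To describe the sparse regime, let $\phi_t(x)=(1+x)^t-1-tx$ and $G(t)=t\log(d/s)-\log d$. Define
\[
\kappa(x)=\sup_{1<t\le2}\frac{G(t)}{\phi_t(x)},\qquad n_{\rm sp}=d\max_{1\le\ell\le\bar k}\min\Big\{\kappa\Big(\frac m\ell\Big),\ \kappa\Big(-\frac m{s-\ell}\Big)\Big\}.
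\]

\begin{thm}[Sparse regime]\label{thm:sparse}
Suppose $s\ll\sqrt d$ and $\limsup\theta<2$.
\begin{enumerate}
\item If $\liminf n/n_{\rm sp}>1$, then $\cR\to0$. Moreover, for each $\omega>0$ the Higher Criticism test \eqref{eq:HC} with cutoff $\omega$, which depends on neither $s$ nor $\varepsilon$, has risk at most $4/\omega^2+o(1)$.
\item If $\limsup n/n_{\rm sp}<1$, then $\cR\to1$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $s=\lfloor d^{1-\alpha}\rfloor$ with $\frac12<\alpha<1$, and let $K(x)=\sup_{1<t\le2}(t\alpha-1)/\phi_t(x)$.
\begin{enumerate}
\item If $n\gg d\log d$, then \eqref{eq:BM} is the sharp threshold for $\varepsilon$.
\item Suppose $n/(d\log d)\to c\in(0,\infty)$. Let $x_+>0$ solve $K(x_+)=c$. Let $x_-=1$ if $c\le2\alpha-1$, and otherwise let $x_-\in(0,1)$ solve $K(-x_-)=c$. Then for fixed $\theta\in(0,2)$,
\[
\cR\to0\ \text{ if }\ \theta>\frac{2x_+x_-}{x_++x_-},\qquad\qquad \cR\to1\ \text{ if }\ \theta<\frac{2x_+x_-}{x_++x_-}.
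\]
\end{enumerate}
\end{cor}

The boundary in (2) is below $2$ for every $c>0$ and tends to $2$ as $c\to0$. The least favorable alternative raises a fraction $x_-/(x_++x_-)$ of the $s$ coordinates, so in general it is not symmetric.

For the last regime, let $w(y)\in(0,1]$ be the root of $we^{1-w}=y$, for $y\in(0,1]$. Note that $y/e\le w(y)\le y$.

\begin{thm}[Saturated regime]\label{thm:sat}
Suppose $\theta\to2$.
\begin{enumerate}
\item Suppose $k\ll\sqrt d$ and $\log a\ll\log d$, and let
\[
n_{\rm sat}=d\min_{r\ge2}\,r\max\Big\{\frac{w(k^{-1/r})}a,\ \frac1{ea^2}\Big(\frac d{k^2}\Big)^{1/r}\Big\}.
\]
Then $\cR\to0$ if $\liminf n/n_{\rm sat}>1$, and $\cR\to1$ if $\limsup n/n_{\rm sat}<1$.
\item Suppose $k\gtrsim\sqrt d$ or $\log a\gtrsim\log d$, and let $n\asymp n^*$ with $n\to\infty$. Then
\[
\cR=1-\TV\big((\xi_r)_{r\ge2},\,(\xi_r+\zeta_r)_{r\ge2}\big)+o(1).
\]
Here the $\xi_r\sim\Pois(de^{-\lambda}\lambda^r/r!)$ are independent, and $\zeta_r$ counts the values equal to $r$ among $k$ further independent $\Pois(\lambda a)$ variables.
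\item If $n$ is bounded, then up to $o(1)$, $\cR$ is the probability that $n$ draws from $(1-\frac\varepsilon2)U([d])+\frac\varepsilon2U([k])$ are distinct.
\end{enumerate}
\end{thm}

\begin{remark}[The endpoint]\label{rem:endpoint}
The impossibility results of \cite{bm} are stated for $\limsup\theta\le2$. By \eqref{eq:special} they hold when $\limsup\theta<2$, but they fail at the endpoint. For example, let $s=\lfloor d^{1-\alpha}\rfloor$ with $0<\alpha<1$, and let $\varepsilon=\varepsilon_{\max}$. Then $n^*\asymp d^\alpha$, far below both $d^{1/2+\alpha}$ and $d\log d$. If $n/d^\alpha\to c\in(0,\infty)$ and $1/(1-\alpha)$ is not an integer, Theorem \ref{thm:sat}(2) gives $\cR\to\P(\Pois(c)\le1/(1-\alpha))$.
\end{remark}

\begin{remark}
In Theorems \ref{thm:sparse} and \ref{thm:sat}(1) we locate the transition up to a factor $1+o(1)$ in $n$. We do not describe the risk inside that window.
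\end{remark}

The closest results besides \cite{bm} are the following. Without sparsity, Kipnis \cite{kipnis1,kipnis2} obtained the limit $2\bar\Phi(u/2)$ for multinomial sampling with $\sqrt d\ll n\lesssim d$; for $L_1$ separation this is a special case of Theorem \ref{thm:dense}(1). The function $C(\alpha)$ is the Gaussian boundary of Ingster \cite{ingster} and Donoho and Jin \cite{dj}. The first rate in \eqref{eq:special} has Gaussian counterparts in \cite{cct,cms}.

Arias-Castro and Wang \cite{aw} studied i.i.d.\ sparse Poisson mixtures whose means are much larger or much smaller than $\log d$. Cai and Wu \cite{cw} and Kotekal \cite{kotekal} expressed the boundary of a general i.i.d.\ sparse mixture through the tails of its likelihood ratio. Our $\kappa(x)$, which concerns a single perturbation $x$, is a formula of that kind. In those papers the perturbation is prescribed, whereas in \eqref{eq:H} an adversary chooses it subject to the simplex constraint. Kotekal, Chhor and Gao \cite{kcg} give rates and sharp constants for separation in sup norm.

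\section{Proof Outline}\label{sec:outline}

Let $Z_j$ be the number of occurrences of the symbol $j$. In the \emph{Poisson model} the sample size is $N\sim\Pois(n)$. The $Z_j$ are then independent with laws $Q_{x_j}$, where $Q_x=\Pois(\lambda(1+x))$. Let $\overline\cR_n$ be the minimax risk in this model. Discarding samples shows that both risks are non-increasing in $n$, and that
\begin{equation}\label{eq:depois}
\cR_n\le\overline\cR_{n'}+2\P(\Pois(n')>n),\qquad \overline\cR_{n'}\le\cR_n+2\P(\Pois(n')<n).
\end{equation}
When $n\to\infty$ we use this with $n'=n\mp n^{2/3}$. We work in the Poisson model unless we say otherwise.

\subsection{Upper Bounds: Majorization}
Let $\P_{\bm x}$ be the law of the counts under $\bm x$, and let $\overline\P_{\bm x}$ be its average over all permutations of $\bm x$. The corresponding Bayes risk is $B(\bm x)=1-\TV(\P_{\bm 0},\overline\P_{\bm x})$. For $1\le j<d$, let $\bm y^{(j)}$ have $j$ entries equal to $m/j-m/d$ and all others equal to $-m/d$.

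\begin{ppn}\label{ppn:maj}
The following hold in both sampling models.
\begin{enumerate}
\item[(a)] If $\bm x$ majorizes $\bm y$ and a test is a Schur-convex function of the counts, then its power at $\bm x$ is at least its power at $\bm y$.
\item[(b)] An alternative with $\ell$ positive entries majorizes $\bm x^{(\ell)}$. It also majorizes $\bm y^{(j)}$ for $\ell\le j<d$, and $-\bm y^{(j)}$ for $s-\ell\le j<d$.
\item[(c)] $B(\bm x^*)\le\cR\le B(\bm y^{(k)})+B(-\bm y^{(k)})$, and the last term is omitted when $k=\bar k$.
\end{enumerate}
\end{ppn}

Part (a) is due to Rinott \cite{rinott}. Majorization was used for uniformity testing in \cite{dgpp}.

\subsection{Lower Bounds: Comparison with a Product Measure}
Let $L_x(z)=e^{-\lambda x}(1+x)^z$ be the density of $Q_x$ with respect to $Q_0$, and write $\E_0$ for expectation under $Q_0$. For a vector $\bm x$, let $\overline Q_{\bm x}=\frac1d\sum_jQ_{x_j}$. Its density is $1+g_{\bm x}$, where $g_{\bm x}=\frac1d\sum_j(L_{x_j}-1)$. Let $\Psi(y)=\min\{|y|,y^2\}$, and note that $\Psi(y+y')\le4\Psi(y)+4\Psi(y')$.

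\begin{ppn}\label{ppn:iid}
Let $\bm x$ take the non-zero value $v$ exactly $k_v$ times. Put $H=d\,\E_0\Psi(g_{\bm x})$ and $H_v=d\,\E_0\Psi(\frac{k_v}d(L_v-1))$. Then, with a universal implied constant,
\[
\TV(\P_{\bm 0},\overline Q_{\bm x}^{\otimes d})^2\le H,\qquad \TV(\overline\P_{\bm x},\overline Q_{\bm x}^{\otimes d})^2\lesssim\sum_v\frac{H+H_v}{k_v}+\sqrt{H/d}.
\]
In particular, $B(\bm x^{(\ell)})\to1$ whenever both of its quantities $H_v$ tend to zero.
\end{ppn}

The proof rests on a permanent inequality of Han and Niles-Weed \cite{hnw}. It lets us use priors that satisfy the simplex constraint exactly.

\subsection{Charlier Polynomials}
Define polynomials $c_r$ by $L_x=\sum_{r\ge0}x^rc_r/r!$. For example, $c_2(z)=(z-\lambda)^2-z$ gives the statistic of \cite{bm}. We have $\E_0L_xL_y=e^{\lambda xy}$ and $\E_{Q_x}L_yL_{y'}=e^{\lambda(xy+xy'+(1+x)yy')}$. Comparing coefficients, the $c_r$ are orthogonal under $Q_0$, with $\E_0c_r^2=r!\lambda^r$, and
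\begin{equation}\label{eq:charlier}
\E_{Q_x}c_r=(\lambda x)^r,\qquad \Var_{Q_x}c_r=\sum_{i=1}^r\binom ri^2i!\,(\lambda(1+x))^i(\lambda x)^{2(r-i)}.
\end{equation}
Since $\partial_xQ_x(z)=\lambda(Q_x(z-1)-Q_x(z))$, Taylor's formula also gives
\begin{equation}\label{eq:taylor}
\E_0\Big|L_x-\sum_{r<R}\frac{x^rc_r}{r!}\Big|\le\frac{(2\lambda|x|)^R}{R!}.
\end{equation}
Expansions of this type are familiar from moment-matching arguments \cite{wy}. We also use Chernoff's bound $Q_0(\pm(Z-\lambda)\ge\lambda v)\le e^{-\lambda h(v)}$ for $v\ge0$, where $h(v)=(1+v)\log(1+v)-v$ satisfies $h(v)\ge\frac v2\log(1+v)$.

The lower bounds differ mainly in how $H$ is estimated. For Theorem \ref{thm:rate} we split the Charlier series into an $L^2$ part and an $L^1$ part. For Theorem \ref{thm:sparse} we use a moment of order $t\in(1,2]$, and for Theorem \ref{thm:sat}(1) we truncate the counts. The exact risks come from a central limit theorem, or from Poisson approximation of the collision counts in the spirit of \cite{valiant}. We pass to subsequences freely.

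\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:rate}}
We have $n^*\ge2d\sqrt k/m\ge2$. So by \eqref{eq:depois}, with $n'=n/2$ for the upper bound and $n'$ a large multiple of $n$ for the lower bound, it suffices to treat the Poisson model. Implied constants in this subsection are universal.

\subsubsection{Upper Bound}
If $k>d/4$, then $a<4$ and $\lambda_2\le16/(a^2\sqrt d)\le8\lambda_r$ for all $r$. We may therefore assume that $\lambda\ge C\lambda_r$ for some $r$, with $C\ge32$, and that $r=2$ or $k\le d/4$. By Proposition \ref{ppn:maj}(c) it is enough to show $B(\bm y)=O(1/C)$ for $\bm y=\pm\bm y^{(k)}$.

The vector $\bm y$ has $k$ entries of modulus $\tilde a=a(1-k/d)\in[a/2,a]$. Its other entries have modulus $m/d\le\min\{\tilde a,1\}$, and their moduli sum to $k\tilde a$. Hence $\sum_j|y_j|^i\le2k\tilde a^i$ for $i\ge1$. Also $|\sum_jy_j^r|\ge k\tilde a^r/2$: this is clear for even $r$, and for odd $r$ it follows from $m/d\le\tilde a/3$.

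\emph{Case 1: $k\ge2^r$.} Let $T=\sum_jc_r(Z_j)$. Its mean is $0$ under the null, and has modulus at least $k(\lambda\tilde a)^r/2$ under $\bm y$. By \eqref{eq:charlier} and $\binom rii!\le r^i$, under either hypothesis
\[
\Var\,T\le d(2r\lambda)^r+2k(\lambda\tilde a)^{2r}\{(1+\tau)^r-1\},\qquad \tau=\frac{r(1+a)}{\lambda\tilde a^2}\le\frac{8k^{1/r}}C .
\]
The ratio of this bound to $(k(\lambda\tilde a)^r/2)^2$ is at most
\[
4(8/C)^r+8\{(k^{-1/r}+8/C)^r-k^{-1}\}\le4(8/C)^r+\frac{64}Cr\Big(\frac34\Big)^{r-1}=O(1/C).
\]
Chebyshev's inequality for $|T|$ finishes this case.

\emph{Case 2: $k<2^r$.} Now $\lambda a\ge\frac{Cr}4\max\{1,d^{1/r}/a\}$. Since $\log(1+a)/a$ is decreasing,
\[
\lambda h(\tilde a/2)\ge\frac{\lambda a}{32}\log(1+a)\ge\frac{Cr}{128}\log(1+d^{1/r})\ge\frac C{128}\log d.
\]
Reject when $\max_j|Z_j-\lambda|\ge\lambda\tilde a/2$. The Type I error is at most $2d^{1-C/128}$. By Chebyshev's inequality for one perturbed coordinate, the Type II error is at most $4(1+a)/(\lambda\tilde a^2)=O(1/C)$.

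\subsubsection{Lower Bound}
Let $n\le cn^*$ with $c$ small. Let $R$ be the least integer with $ka^R\ge d$, and put $R=\infty$ if $a\le1$. Since $ka=m<d$, we have $R\ge2$. The second term in $\lambda_r$ is the larger one exactly when $r<R$. Using $r!\ge(r/e)^r$, we get
\[
\frac{k^2}d\frac{(\lambda a^2)^r}{r!}\le(ec)^r\quad(2\le r<R),\qquad\qquad \frac{k(\lambda a)^R}{R!}\le(ec)^R\quad(R<\infty).
\]
Apply Proposition \ref{ppn:iid} to $\bm x^*$, noting that $(s-k)b^r\le ka^r$ for $r\ge1$. In $g_{\bm x^*}$ the terms of degree one cancel. Bound the terms of degree $2\le r<R$ in $L^2$ by orthogonality, and the remainder in $L^1$ by \eqref{eq:taylor}. This gives
\[
H\le16\sum_{r\ge2}(ec)^r+8(2ec)^R=O(c^2),
\]
where the last term is absent if $R=\infty$. For $H_v$ the term of degree one remains, and the same argument gives
\[
\frac{H_v}{k_v}\lesssim\frac{k\lambda a^2}d+c^2\le\frac{c\,ka^2\lambda_2}d+c^2=2c\max\Big\{\frac{a\sqrt k}d,\frac1{\sqrt d}\Big\}+c^2=O(c).
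\]
Therefore $B(\bm x^*)\ge1-O(\sqrt c)$. \qed

\subsection{Proof of Theorem \ref{thm:dense}}
Here $n^*\asymp d^{3/2}/(s\theta^2)$, and
\[
u^2=d\,\E_0g_{\bm x^*}^2=\frac1d\sum_{r\ge2}\frac{\lambda^r}{r!}\Big(\sum_j(x_j^*)^r\Big)^2 .
\]
Both asserted formulas tend to $1$ if $n\ll n^*$ and to $0$ if $n\gg n^*$. By Theorem \ref{thm:rate} we may therefore assume
\[
\lambda s\theta^2\asymp\sqrt d,\qquad\text{so that}\qquad\lambda\theta^2\lesssim1\quad\text{and}\quad u\asymp1.
\]
Changing $\lambda$ by a factor $1+o(1)$ then changes $u$ by $o(1)$, so part (1) may be proved in the Poisson model.

Fix a small $\eta>0$ and let $\ell_0=\lceil\eta s\rceil$. Let $\mathcal Y$ consist of the $\bm x^{(\ell)}$ with $\min\{\ell,s-\ell\}\ge\ell_0$, together with $\bm y^{(\ell_0)}$ and, if its entries are at least $-1$, also $-\bm y^{(\ell_0)}$. Then $\bm x^*\in\mathcal Y$, and by Proposition \ref{ppn:maj}(b) every alternative majorizes a member of $\mathcal Y$. Each $\bm y\in\mathcal Y$ satisfies $\|\bm y\|_\infty\lesssim\theta$ and $\|\bm y\|_1\le2m$.

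\subsubsection{Upper Bound for Part (1)}
Let $g=g_{\bm x^*}$ and $T=\sum_jg(Z_j)$. We reject when $T>u^2/2$. Each $L_x$ is convex on the non-negative integers, so this test is Schur-convex. By Proposition \ref{ppn:maj}(a) we only need its power on $\mathcal Y$.

\emph{Step 1: $d\,\E_0g^4\to0$.} Let $\rho=\max\{2a,\min(\lambda^{-1/2},\lambda^{-1/4})\}$. For complex $v$ with $|v|=\rho$,
\[
\E_0|L_v|^4=e^{\lambda(|1+v|^4-1-4\,\mathrm{Re}\,v)}\le e^{\lambda(6\rho^2+4\rho^3+\rho^4)}=O(1).
\]
Cauchy's formula gives $\|c_r/r!\|_{L^4(Q_0)}\lesssim\rho^{-r}$. The terms of degree one in $g$ cancel, so $\|g\|_{L^4(Q_0)}\lesssim s\theta^2/(d\rho^2)$. Hence
\[
d\,\E_0g^4\lesssim d\,(s\theta^2/d)^4(\lambda^4+\lambda^2)\asymp d^{-1}+\varepsilon^2\theta^2\to0 .
\]

\emph{Step 2: asymptotic normality.} Let $\bm y\in\mathcal Y$. Then
\[
H\le d\,\E_0g_{\bm y}^2\le\frac{4m^2}d\sum_{r\ge2}\frac{\lambda^r\|\bm y\|_\infty^{2r-2}}{r!}=O(1).
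\]
Each non-zero value $v$ of $\bm y$ has $k_v\ge\ell_0\to\infty$ and $H_v/k_v\le\frac{k_v}d(e^{\lambda v^2}-1)\lesssim d^{-1/2}$. Proposition \ref{ppn:iid} gives
\begin{equation}\label{eq:close}
\TV(\overline\P_{\bm y},\overline Q_{\bm y}^{\otimes d})\to0.
\end{equation}
Since $T$ is symmetric, we may compute its limit law under $\overline Q_{\bm y}^{\otimes d}$. By Step 1 and the Cauchy--Schwarz inequality, $\E_0|g|^3$ and $\E_0[|g_{\bm y}|g^2]$ are $o(1/d)$. Therefore
\[
\E_0[(1+g_{\bm y})e^{itg}]=1+it\,\E_0[gg_{\bm y}]-\tfrac12t^2\,\E_0g^2+o(1/d).
\]
Thus $T$ is asymptotically $N(0,u^2)$ under the null and $N(M(\bm y),u^2)$ under $\bm y$, where
\[
M(\bm y)=d\,\E_0[gg_{\bm y}]=\sum_jf(y_j),\qquad f(v)=\frac1d\sum_i(e^{\lambda x_i^*v}-1).
\]

\emph{Step 3: $M(\bm y)\ge u^2-o(1)$ on $\mathcal Y$.} We have $M(\bm x^*)=u^2$, $f(0)=f'(0)=0$, and
\[
f''(v)=\frac{\lambda^2m}d\big(ae^{\lambda av}+be^{-\lambda bv}\big)\ge\frac{\lambda^2mb}d.
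\]
Since $\|\bm y^{(\ell_0)}\|_2^2=m^2(1/\ell_0-1/d)$, it follows that $M(\pm\bm y^{(\ell_0)})\gtrsim1/\eta$, with a constant free of $\eta$. This exceeds $u^2$ when $\eta$ is small.

Next, $M(\bm x^{(\ell)})=\ell f(m/\ell)+(s-\ell)f(-m/(s-\ell))$. Its derivative in $\ell$ is
\[
\int_0^{m/(s-\ell)}vf''(-v)\,dv-\int_0^{m/\ell}vf''(v)\,dv .
\]
For $v\ge0$, the difference $f''(v)-f''(-v)$ is a positive multiple of $a\sinh(\lambda av)-b\sinh(\lambda bv)\ge0$. So the derivative is non-positive for $\ell\le s/2$, and $M(\bm x^{(\ell)})\ge u^2$ for $\ell\le k$.

If $\ell>k$, then $k=\lfloor s/2\rfloor$ and $a/b\to1$. In that case $f(-v)=(1+o(1))f(v)$ uniformly for $|v|\lesssim\theta$. Hence $M(\bm x^{(\ell)})=(1+o(1))M(\bm x^{(s-\ell)})$, and $s-\ell\le k$.

Steps 2 and 3 bound each error of the test by $\bar\Phi(u/2)+o(1)$.

\subsubsection{Lower Bound for Part (1)}
By Step 1, under the null $\sum_j\log(1+g(Z_j))=T-u^2/2+o_P(1)$. The left side is the log-likelihood ratio of $\overline Q_{\bm x^*}^{\otimes d}$. With \eqref{eq:close} we obtain
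\[
B(\bm x^*)=\E_{\bm 0}\min\{1,e^{T-u^2/2}\}+o(1)=2\bar\Phi(u/2)+o(1).
\]

\subsubsection{Proof of Part (2)}
We use the multinomial model, with $n\asymp\sqrt d$. For $\bm y\in\mathcal Y\cup\{\bm 0\}$ all probabilities are $O(1/d)$. So a triple collision has probability $O(n^3/d^2)=o(1)$. By the Chen--Stein bound for the birthday problem \cite{bhj}, $W=\sum_j\binom{Z_j}2$ is within $O(n^3/d^2)$ in total variation of $\Pois(\binom n2(d+\|\bm y\|_2^2)/d^2)$.

When there is no triple collision, $W$ determines the counts up to permutation. Since $\|\bm x^*\|_2^2=sab$, the asserted formula equals $B(\bm x^*)+o(1)$.

The optimal test between the two Poisson laws rejects for large $W$, so it is Schur-convex. Since $\|\bm x^{(\ell)}\|_2^2=m^2(\frac1\ell+\frac1{s-\ell})$, the vector $\bm x^*$ minimizes $\|\bm y\|_2$ on $\mathcal Y$ when $\eta$ is small. Poisson laws increase stochastically with their means, and the upper bound follows. \qed

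\subsection{Proof of Theorem \ref{thm:sparse}}
Let $D=\log(d/s^2)\to\infty$ and $\kappa^*=n_{\rm sp}/d$. Note that $h(x)\asymp x^2$ on bounded subsets of $[-1,\infty)$.

\begin{lem}\label{lem:kappa}
Let $x\ge-1$ and $x\ne0$.
\begin{enumerate}
\item[(a)] We have $\phi_t(x)\ge(t-1)h(x)$ and $D/x^2\le\kappa(x)\le D/h(x)$. On each side of $0$, $\kappa$ is continuous and decreasing in $|x|$.
\item[(b)] For each $\delta>0$ there is $\eta>0$, depending only on $\delta$, such that $\kappa((1-\eta)x)\le(1+\delta)\kappa(x)$.
\item[(c)] For each $\delta,A>0$ there is $\eta>0$ such that, for $x\le A$,
\[
\sup_{1+\eta\le t\le2}\frac{G(t)}{\phi_t(x)}\ge\frac{\kappa(x)}{1+\delta},\qquad \kappa(x)\ge\frac{D-\eta^{-1}\log s}{(1+\delta)h(x)}.
\]
\end{enumerate}
\end{lem}

Taking $\ell=k$ in the definition of $n_{\rm sp}$ gives $\kappa^*\ge D/a^2\gtrsim D/\theta^2$.

\subsubsection{Upper Bound}
For $i\ge1$, let $A_i^+$ and $A_i^-$ be the largest upper and lower half-lines of the non-negative integers with $Q_0$-probability at most $e^{-i}$. They may be empty. Reject when
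\begin{equation}\label{eq:HC}
\mathrm{HC}:=\sup_{i\ge1,\ \sigma=\pm}\frac{\sum_j\big(\bm 1\{Z_j\in A_i^\sigma\}-Q_0(A_i^\sigma)\big)}{i\sqrt{de^{-i}}}>\omega.
\end{equation}
This is a weighted form of the statistic of \cite{dj}. With multinomial data it is applied to a subsample of size $\Pois(n-n^{2/3})$, as in \eqref{eq:depois}. By Chebyshev's inequality the Type I error is at most $2\sum_i(\omega i)^{-2}\le4/\omega^2$. It remains to show that $\mathrm{HC}\to\infty$ in probability along any sequence of alternatives. We use the following criterion.

\smallskip
\noindent$(\ast)$ \emph{Suppose that $\ell'$ perturbed coordinates satisfy $Q_{x_j}(A_i^\sigma)\ge\pi$, that $\ell'\pi\gg i\sqrt{de^{-i}}$, and that either $\ell'\pi\to\infty$ or $\pi\to1$. Then $\mathrm{HC}\to\infty$ in probability.}
\smallskip

Indeed, with probability tending to one, these coordinates contribute at least $\ell'\pi/2$ to the count. The unperturbed ones contribute at least $dQ_0(A_i^\sigma)-se^{-i}-O_P(\sqrt{de^{-i}})$, and $se^{-i}\le\sqrt{de^{-i}}$.

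\begin{lem}\label{lem:tail}
Fix $\delta\in(0,1)$. Let $\xi$ be bounded, with sign $\sigma$, and suppose $\lambda=(1+\delta)\kappa(\xi)$. Then there are a constant $c>0$ and indices $i$ such that, along subsequences, one of the following holds:
\begin{enumerate}
\item[(i)] $Q_\xi(A_i^\sigma)\to1$ and $i\sqrt{de^{-i}}\to0$;
\item[(ii)] $sQ_\xi(A_i^\sigma)\ge e^{2cD}\max\{1,i\sqrt{de^{-i}}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:kappa}(a), $\lambda\xi^2\asymp\lambda h(\xi)\asymp D$. Let $\Lambda(t)=\log\E_0L_\xi^t=\lambda\phi_t(\xi)$. On $[1,2]$ the functions $\Lambda,\Lambda',\Lambda''$ are $O(D)$, also when $\xi$ is near or equal to $-1$. Under the tilted law $L_\xi^te^{-\Lambda(t)}dQ_0$, the variable $\log L_\xi$ has mean $\Lambda'(t)$ and variance $\Lambda''(t)$. It is therefore within $D^{2/3}$ of its mean with probability $1-o(1)$.

Consider the half-line $E_t=\{\log L_\xi\ge\Lambda'(t)-D^{2/3}\}$. Markov's inequality and a change of measure give
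\[
Q_0(E_t)\le e^{\Lambda(t)-t\Lambda'(t)+2D^{2/3}},\qquad Q_\xi(E_t)\ge(1-o(1))\,e^{\Lambda(t)-(t-1)\Lambda'(t)-D^{2/3}}.
\]
Let $i=\lfloor t\Lambda'(t)-\Lambda(t)-2D^{2/3}\rfloor$. Since $t\Lambda'(t)-\Lambda(t)\ge\Lambda'(1)=\lambda h(\xi)$, we have $i\asymp D$, and $E_t\subseteq A_i^\sigma$.

Suppose first that $\log s\le\eta_1D$. If the constant $\eta_1$ is small enough, Lemma \ref{lem:kappa}(c) gives $\lambda h(\xi)\ge(1+\delta/2)\log d$. Then $t=1$ yields (i).

Now suppose $\log s>\eta_1D$. Let $M$ be the minimum of $\Lambda-G$ on $[1,2]$. We claim that $M\gtrsim D$. If $t-1\le\eta_2$ for a small constant $\eta_2$, then
\[
\Lambda(t)-G(t)\ge-G(t)=\log s-(t-1)(D+\log s)\ge\eta_1D/2.
\]
Otherwise $\Lambda(t)-G(t)\ge\frac\delta{1+\delta}\Lambda(t)\ge\frac\delta2\eta_2\lambda h(\xi)\gtrsim D$. This proves the claim.

Take $t$ to be a minimizer and put $\Delta=\log(d/s)-\Lambda'(t)$. The first-order conditions give $(t-1)\Delta\ge0$ and $(t-2)\Delta\ge0$. The bounds above become
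\[
\log(sQ_\xi(E_t))\ge M+(t-1)\Delta-o(D),\qquad\log(de^{-i})=M+t\Delta+o(D).
\]
Hence $sQ_\xi(E_t)\ge e^{M-o(D)}$ and $sQ_\xi(E_t)/\sqrt{de^{-i}}\ge e^{M/2-o(D)}$. This is (ii).
\end{proof}

Now let $\lambda\ge(1+\delta)^2\kappa^*$, and let $\bm x$ be an alternative with $\ell$ positive entries. One of the numbers $y=m/\ell$ and $y=-m/(s-\ell)$ satisfies $\kappa(y)\le\kappa^*$. Let $\sigma$ be its sign. At most $m/|y|$ entries of $\bm x$ have sign $\sigma$, and their moduli sum to at least $m$. Therefore, with $\eta$ from Lemma \ref{lem:kappa}(b),
\[
\sum_{j\in J}|x_j|\ge\eta m,\qquad\text{where } J=\{j:\sigma x_j\ge(1-\eta)|y|\}.
\]
Since $\lambda\ge(1+\delta)\kappa((1-\eta)y)$, some $\xi$ between $0$ and $(1-\eta)y$ satisfies $\lambda=(1+\delta)\kappa(\xi)$. It is bounded, because $h(\xi)\le2D/\lambda\le2a^2$. By stochastic monotonicity, $Q_{x_j}(A_i^\sigma)\ge Q_\xi(A_i^\sigma)$ for $j\in J$.

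Apply Lemma \ref{lem:tail}. In case (i), $(\ast)$ holds with any one element of $J$. In case (ii), it holds with all of $J$, provided $|J|\ge se^{-cD}$.

It remains to treat $|J|<se^{-cD}$. Since $\sum_{\ell'\le|J|}\ell'^{-1/2}\le2\sqrt{|J|}$, there is $\ell'\le|J|$ such that the $\ell'$-th largest modulus $v$ in $J$ satisfies
\[
v\ge\frac{\eta m}{2\sqrt{\ell'|J|}}\ge\frac{\eta\theta}4\,e^{cD/2}\sqrt{s/\ell'}.
\]
Because $\lambda\theta^2\gtrsim D$, this gives $\lambda\min\{v,v^2\}\gg D+2\log(s/\ell')=\log(d/\ell'^2)$. Take $i=\lceil2\log(d/\ell'^2)\rceil$, so that $i\sqrt{de^{-i}}\ll\ell'$. By Chernoff's bound, $A_i^\sigma$ contains $\{z:\sigma(z-\lambda)\ge\lambda v/2\}$. Each of the $\ell'$ largest coordinates falls in this set with probability at least $1-4(1+v)/(\lambda v^2)\to1$. So $(\ast)$ applies again.

\subsubsection{Lower Bound}
Let $\lambda\le(1-\delta)\kappa^*$, and let $\ell$ attain the maximum in $n_{\rm sp}$. Let $v$ be either non-zero value of $\bm x^{(\ell)}$. Then $\kappa(v)\ge\kappa^*$, so $h(v)\le a^2$ and $v$ is bounded. By Lemma \ref{lem:kappa}(c) there is $t\in[1+\eta,2]$ with
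\[
\lambda\phi_t(v)\le(1-\delta/2)G(t)\qquad\text{and}\qquad G(t)\ge\tfrac12\kappa(v)\phi_t(v)\gtrsim D.
\]
Using $\Psi(y)\le|y|^t$ and $|L_v-1|^t\le L_v^t+1$, we obtain
\[
H_v\le2d(s/d)^t\,\E_0L_v^t=2e^{\lambda\phi_t(v)-G(t)}\le2e^{-\delta G(t)/2}\to0.
\]
Proposition \ref{ppn:iid} gives $B(\bm x^{(\ell)})\to1$. \qed

\subsubsection{Proof of Corollary \ref{cor}}
Uniformly for bounded $x$, $\kappa(x)=(1+o(1))K(x)\log d$. As $x\to0$, $\phi_t(x)\sim t(t-1)x^2/2$ uniformly in $t$. Also $\sup_{1<t\le2}\frac{t\alpha-1}{t(t-1)}=C(\alpha)$. So for $\theta\to0$ the maximum in $n_{\rm sp}$ is attained at $\ell\sim s/2$, and $n_{\rm sp}\sim2C(\alpha)d\log d/\theta^2$. With monotonicity of $\cR$ in $\varepsilon$, this proves (1).

For fixed $\theta$,
\[
\frac{n_{\rm sp}}{d\log d}\to\max_{0<q\le1-\theta/2}\min\Big\{K\Big(\frac\theta{2q}\Big),K\Big(-\frac\theta{2(1-q)}\Big)\Big\}.
\]
The function $K$ is strictly decreasing in $|x|$ on each side of $0$, and $K(-1)=2\alpha-1$. Hence the limit exceeds $c$ if $\frac\theta{2x_+}+\frac\theta{2x_-}<1$, and is below $c$ if this sum exceeds $1$. This proves (2). \qed

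\subsection{Proof of Theorem \ref{thm:sat}}
Here $a\to\infty$ and $B(\bm x^*)\le\cR\le B(\bm y^{(k)})$. Put $\mu=\lambda a$. Under both $\bm x^*$ and $\bm y^{(k)}$, the $k$ raised coordinates have a Poisson mean $\mu'\in[\mu,\mu+\lambda]$.

For part (1), define
\[
\mu_r=r\,w(k^{-1/r}),\qquad\beta_r=\frac r{ea}\Big(\frac d{k^2}\Big)^{1/r},\qquad\mu^\sharp=\frac{a\,n_{\rm sat}}d=\min_{r\ge2}\max\{\mu_r,\beta_r\}.
\]
The sequence $\mu_r$ is strictly increasing. Let $r^*$ attain the minimum. For fixed $r$, we have $\mu_{2r}/\beta_r\le2ea\,d^{-1/(4r)}\to0$ and $\beta_{2r}/\beta_r\to0$. Hence $r^*\to\infty$. We use the Stirling and Chernoff bounds
\begin{equation}\label{eq:stirling}
\P(\Pois(rv)=r)\ge\frac{(ve^{1-v})^r}{e\sqrt r}\quad(v>0),\qquad\P(\Pois(rv)\ge r)\le(ve^{1-v})^r\quad(v\le1).
\end{equation}

\subsubsection{Upper Bound for Part (1)}
By monotonicity we may take $\mu=(1+\delta)\mu^\sharp$. Write $r=r^*$ and $v=\mu/r$. Then
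\begin{equation}\label{eq:two}
k(ev)^r\ge(1+\delta)^r,\qquad\frac{k^2}d(eva)^r\ge(1+\delta)^r.
\end{equation}
We show that $B(\bm y^{(k)})\to0$.

\emph{Case 1: $v\to0$.} Let $S=\#\{j:Z_j\ge r\}$. Its null mean is at most $\nu_0=d(ev/a)^r$. Under $\bm y^{(k)}$ the raised coordinates contribute a mean $\nu_1\ge k(ev)^re^{-o(r)}$. By \eqref{eq:two}, $\nu_1\to\infty$ and $\nu_1^2/\nu_0\to\infty$.

By thinning, the other coordinates contribute at least $(1-k/d)(1-m/d)^r$ times the null mean. They thus fall short of it by at most
\[
(r+1)\nu_0m/d=(r+1)k(ev)^ra^{1-r}=o(\nu_1).
\]
Both variances of $S$ are at most $\nu_0+\nu_1$, so Chebyshev's inequality applies.

\emph{Case 2: $v\gtrsim1$.} By \eqref{eq:two}, $\beta_{2r}\le2r\sqrt{eva}/(ea)=o(\mu^\sharp)$. The definition of $\mu^\sharp$ then forces $\mu^\sharp\le\mu_{2r}\le2rk^{-1/(2r)}$. Hence $v\asymp1$ and $k^{1/r}=O(1)$, and \eqref{eq:two} gives $d^{1/r}=O(a)$.

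Let $r'=\lceil(1+\gamma)r\rceil$ for a small constant $\gamma>0$, and reject when $\max_jZ_j\ge r'$. The Type I error is at most $d(e\lambda/r')^{r'}\le(Ca)^r(C/a)^{r'}\to0$.

Put $w_0=w(k^{-1/r'})$. Since $k^{-1/r}$ is bounded below and $w$ is uniformly continuous, $\mu\ge(1+\gamma)^2r'w_0$ when $\gamma$ is small. If $(1+\gamma)w_0>1$, a given raised coordinate reaches $r'$ with probability tending to one. Otherwise, by \eqref{eq:stirling}, the expected number of raised coordinates that reach $r'$ is at least
\[
\frac{((1+\gamma)e^{-\gamma w_0})^{r'}}{e\sqrt{r'}}\ge\frac{((1+\gamma)e^{-\gamma/(1+\gamma)})^{r'}}{e\sqrt{r'}}\to\infty.
\]
By independence, the power again tends to one.

\subsubsection{Lower Bound for Part (1)}
Let $\mu=(1-\delta)\mu^\sharp$, and let $r_0$ be the least $r\ge2$ with $\mu_r\ge\mu^\sharp$. Then $r_0\ge r^*\to\infty$, and $\beta_r\ge\mu^\sharp$ for $2\le r<r_0$. Define
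\[
T_r=\frac{k^2}d\frac{(\lambda(1+a)^2)^r}{r!}.
\]
For $2\le r<r_0$, the inequality $\mu\le(1-\delta)\beta_r$ gives $T_r\le(1-\delta/2)^r$. For fixed $r\ge0$, the inequality $\mu\le\beta_{r+2}$ gives $T_r\lesssim(k^2/d)^{2/(r+2)}\to0$. Hence $\sum_{0\le r<r_0}T_r\to0$.

Splitting according to whether $Z<r_0$, we get
\[
H_a\le4T_0+4\sum_{r<r_0}T_r+4k\,Q_a(Z\ge r_0).
\]
With $\rho=1-\delta/2$ we have $\lambda(1+a)\le\rho\mu_{r_0}$. By \eqref{eq:stirling}, $kQ_a(Z\ge r_0)\le(\rho e^{1-\rho})^{r_0}\to0$. So $H_a\to0$.

Finally, $b\le1$ and $\lambda\le r_0/a\le r_0/2$. Therefore
\[
H_{-b}\le\frac{m^2}d(e^\lambda-1)\le\frac{2m^2}d\sum_{1\le r<r_0}\frac{\lambda^r}{r!}\le2\sum_{r<r_0}T_r\to0.
\]
Proposition \ref{ppn:iid} gives $B(\bm x^*)\to1$.

\subsubsection{Proof of Part (2)}
Let $N_r=d\lambda^r/r!$ and $\nu_r=k\mu^r/r!$. We first check that
\begin{equation}\label{eq:facts}
\frac{m\lambda}{\sqrt d}\to0,\qquad\mu=O(1),\qquad\mu\to0\ \text{ if }k\to\infty,\qquad\sum_{r\ge2}4^r\min\Big\{\nu_r,\frac{\nu_r^2}{N_r}\Big\}=O(1).
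\end{equation}
The first statement follows from $\lambda\lesssim\lambda_2$, since $m\lambda_2/\sqrt d=2\max\{\sqrt{k/d},1/a\}$ and $k/d<1/a$. For the others, let $R$ be the least integer with $ka^R\ge d$.

If $R$ is bounded, then $\lambda\lesssim\lambda_R$ gives $k\mu^R=O(1)$, and $\lambda\lesssim\lambda_r$ gives $\nu_r^2/N_r=O(1)$ for $2\le r<R$. If $R\to\infty$, the hypothesis forces $k\gtrsim\sqrt d$, and $\lambda\lesssim\lambda_2$ gives $\lambda a^2\lesssim\sqrt d/k\lesssim1$. In both cases \eqref{eq:facts} follows. In particular $\lambda\to0$.

Let $F_r=\#\{j:Z_j=r\}$ and $F=(F_r)_{r\ge2}$. Let $\bm x$ be one of $\bm 0$, $\bm x^*$, $\bm y^{(k)}$.

\emph{Step 1: the law of $F$.} We use the bound $\TV(\mathrm{Bin}(d',\pi),\Pois(d'\pi))\le\pi$ \cite{bhj}. It shows that the contribution to $F$ of any group of i.i.d.\ $\Pois(\lambda')$ counts is within $\lambda'^2$, in total variation, of independent Poisson variables with the same means.

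The coordinates that are not raised form at most two such groups. Their values $x_j$ lie in $[-1,0]$, with moduli summing to at most $m$. On this interval $|\partial_xQ_x(r)|\lesssim rQ_0(r)$. So their mean contribution to $F_r$ is $dQ_0(r)+O(rmQ_0(r))$. Replacing these means by $dQ_0(r)$ costs, in squared Hellinger distance,
\[
O\Big(\frac{m^2}d\sum_{r\ge2}r^2Q_0(r)\Big)=O(m^2\lambda^2/d)=o(1).
\]

Next we replace the mean $\mu'$ of the raised coordinates by $\mu$. If $k$ is bounded, this costs at most $k\lambda=o(1)$ in total variation. If $k\to\infty$, then $\mu\to0$, so both contributions may be replaced by independent Poisson variables. Their means differ by at most $o(1)\,2^r\nu_r$, uniformly in $r$. After adding $\xi_r$, the squared Hellinger cost is $o(1)\sum_r4^r\nu_r^2/(N_r+\nu_r)=o(1)$.

Thus the law of $F$ is within $o(1)$ of that of $(\xi_r)_{r\ge2}$ under $\bm 0$. It is within $o(1)$ of that of $(\xi_r+\zeta_r)_{r\ge2}$ under both $\bm x^*$ and $\bm y^{(k)}$.

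\emph{Step 2: $F$ is asymptotically independent of $N$.} The means $\tau_j=\lambda(1+x_j)$ are bounded, and $\sum_j\tau_j^2\le n\lambda+4k\mu^2=o(n)$. Indeed, either $k\mu^2$ is bounded, or $k\mu^2/n\le\mu\to0$.

Condition on the variables $Z_j\bm 1\{Z_j\ge2\}$, $j\in[d]$. Then $N$ is a constant plus a sum of independent Bernoulli variables with parameters $\tau_j/(1+\tau_j)$. Its conditional variance is $n(1+o_P(1))$. Its conditional mean has expectation $n$ and variance $O(\sum_j\tau_j^2)=o(n)$.

A sum of independent Bernoulli variables with variance $V$ is within $O(V^{-1/2})$, in total variation, of the discretized normal law with the same mean and variance \cite[Chapter 7]{cgs}. Hence the conditional law of $N$ is within $o_P(1)$ of $\Pois(n)$.

\emph{Step 3: fixed sample size.} Let $B_{n'}(\bm x)$ be the Bayes risk in the multinomial model with $n'$ samples. In that model $F$ determines the counts up to permutation. Let $B_\infty$ denote the asserted value of the risk. Steps 1 and 2 show that $B_N(\bm x)-B_\infty\to0$ in probability, for $\bm x=\bm x^*$ and for $\bm x=\bm y^{(k)}$. Now $B_{n'}(\bm x)$ is monotone in $n'$, and both $\P(N\le n)$ and $\P(N\ge n)$ tend to $\frac12$. So $B_n(\bm x)=B_\infty+o(1)$, and Proposition \ref{ppn:maj}(c) completes the proof.

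\subsubsection{Proof of Part (3)}
In the multinomial model, the draws under the null are distinct with probability $1-o(1)$. Given this event, $\P_{\bm 0}$ and $\overline\P_{\bm x}$ agree. So $B(\bm x)=\P_{\bm x}(\text{the draws are distinct})+o(1)$. Under both $\bm x^*$ and $\bm y^{(k)}$, there are $k$ equally likely symbols of total mass $\varepsilon/2+o(1)$, and every other symbol has mass at most $1/d$. The two probabilities therefore differ by $o(1)$. Finally, $\bm y^{(k)}$ corresponds to the mixture in the statement. \qed

\appendix
\section{Technical Lemmas}\label{app}

\begin{proof}[Proof of Proposition \ref{ppn:maj}]
(a) Rinott's theorem \cite{rinott} states that the expectation of a Schur-convex function of a multinomial vector is Schur-convex in the probability vector. The Poisson case follows by conditioning on $N$.

(b) Averaging a set of coordinates, or shrinking a zero-sum vector toward $\bm 0$, produces a vector that is majorized by the original one. To obtain $\bm x^{(\ell)}$, average the positive entries, average $s-\ell$ non-positive entries that include all the negative ones, and then shrink.

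To obtain $\bm y^{(j)}$, add to the positive coordinates $j-\ell$ others chosen uniformly at random. The expected sum over the resulting set is at least $m(d-j)/(d-\ell)\ge m(1-j/d)$. Choose a set that achieves this, average over it and over its complement, and shrink. The same argument, with signs reversed, gives $-\bm y^{(j)}$.

(c) The first inequality holds because every permutation of $\bm x^*$ is an alternative. For the second, the likelihood ratio of $\overline\P_{\bm y}$ is the average of $\prod_j(1+y_{\pi(j)})^{Z_j}$ over all permutations $\pi$. If all $y_j>-1$, it is symmetric and convex, hence Schur-convex. The general case follows by taking limits.

By (a), the likelihood ratio test therefore has risk at most $B(\bm y)$ against all vectors that majorize $\bm y$. An alternative with $\ell\le k$ majorizes $\bm y^{(k)}$. If $\ell>k$, then $k=\lfloor s/2\rfloor<\bar k$ and $s-\ell\le k$, so the alternative majorizes $-\bm y^{(k)}$. Reject when either likelihood ratio test rejects.
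\end{proof}

\begin{proof}[Proof of Proposition \ref{ppn:iid}]
Write $g=g_{\bm x}$, $\bar L=1+g$ and $\overline Q=\overline Q_{\bm x}$. The first bound follows from $(\sqrt{1+g}-1)^2\le\Psi(g)$ and subadditivity of the squared Hellinger distance.

For the second, let $A_{ij}=\frac1d\E_0[L_{x_i}L_{x_j}/\bar L]$. This matrix is doubly stochastic and positive semidefinite. Let $1=\rho_1\ge\rho_2\ge\dots\ge\rho_d\ge0$ be its eigenvalues. Han and Niles-Weed \cite{hnw} prove that
\[
1+\chi^2(\overline\P_{\bm x}\,\|\,\overline Q^{\otimes d})=\frac{d^d}{d!}\,\mathrm{per}(A)\le\prod_{i\ge2}\frac1{1-\rho_i}.
\]
Put $I=\mathrm{tr}(A)-1=\sum_{i\ge2}\rho_i$. If $I<1$, the product is at most $1/(1-I)$. Hence $\TV(\overline\P_{\bm x},\overline Q^{\otimes d})^2\le2I$ in all cases.

We now sum over the distinct values $v$ of $\bm x$, including $0$. With $q_v=k_v/d$ and $Y_v=q_v(L_v-\bar L)$,
\[
I=\sum_v\frac1{q_v}\E_0\frac{Y_v^2}{\bar L}.
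\]
Since $0\le q_vL_v\le\bar L$, we have $|Y_v|\le\bar L$. Where $\bar L\ge\frac12$, this gives $Y_v^2/\bar L\le2\Psi(Y_v)$. Where $\bar L<\frac12$, it gives $Y_v^2/\bar L\le\frac12\le2\Psi(g)$. As $Y_v=q_v(L_v-1)-q_vg$, the term of a value $v\ne0$ is at most $(8H_v+10H)/k_v$. The term of $v=0$ is at most $\E_0|g|\le H/d+\sqrt{H/d}$. Adding these bounds proves the second inequality. The last assertion of the proposition follows from $H\le4\sum_vH_v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kappa}]
Put $\psi_t=\phi_t/(t-1)$ for $t>1$, and $\psi_1=h$. Taylor's formula gives
\[
\frac{\psi_t(x)}{x^2}=t\int_0^1(1-v)(1+vx)^{t-2}\,dv.
\]
The right side is positive and continuous on $[1,2]\times[-1,\infty)$, and it is non-increasing in $x$. Since $t\mapsto\phi_t(x)$ is convex and vanishes at $t=1$, the function $\psi_t(x)$ increases in $t$ from $h(x)$ to $x^2$. Also $G(t)/(t-1)=\log(d/s)-\log s/(t-1)$ increases in $t$ and equals $D$ at $t=2$. These facts give the inequalities in (a). Monotonicity of $\kappa$ holds because $\phi_t(x)$ increases in $|x|$ on each side of $0$.

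For $x>0$ we have $\psi_t((1-\eta)x)\ge(1-\eta)^2\psi_t(x)$. For $x<0$ we use uniform continuity of $\psi_t(x)/x^2$ on $[1,2]\times[-1,0]$. This proves (b), which together with monotonicity gives continuity of $\kappa$.

For (c), choose $\eta$ so that $\psi_{1+\eta}\le(1+\delta)h$ on $[-1,A]$. If $t<1+\eta$ and $G(t)>0$, then
\[
\frac{G(t)}{\phi_t(x)}\le\frac{G(1+\eta)}{\eta\,h(x)}\le(1+\delta)\frac{G(1+\eta)}{\phi_{1+\eta}(x)}.
\]
This is the first inequality. The second follows by taking $t=1+\eta$ in the definition of $\kappa$.
\end{proof}

\end{document}
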